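\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\sA{{\mathcal A}} \def\sB{{\mathcal B}} \def\sC{{\mathcal C}}
\def\sG{{\mathcal G}} \def\sH{{\mathcal H}} \def\sM{{\mathcal M}}
\def\1{{\bf 1}} \def\eps{\varepsilon} \def\vp{\varphi} \def\wh{\widehat}

\begin{document}
\title[Martin boundary for jump kernels decaying at the boundary]
{On the Martin boundary of Markov processes with jump kernels decaying at the boundary of an arbitrary open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an arbitrary proper open subset of $\R^d$. We consider symmetric pure jump processes in $D$ with critical killing and with jump kernel $\sB(x,y)|x-y|^{-d-\alpha}$, where $\sB$ is comparable to one of the four-parameter boundary terms of Kim, Song and Vondra\v{c}ek. The coefficients are only measurable. For such processes the boundary Harnack principle can fail even in the half-space.

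We nevertheless determine all non-negative harmonic functions, for every $D$ and all values of the parameters. The minimal Martin boundary is the subset of $\partial D\cup\{\infty\}$ on which an explicit Wiener-type integral diverges. In the same generality we prove sharp two-sided Green function estimates, a boundary Harnack principle with two weights, the existence of boundary limits of ratios of harmonic functions, and a relative Fatou theorem. The main tool is a Wiener--Hopf type factorization with respect to the distance to the boundary.
\end{abstract}
\maketitle

\section{Introduction}

The jump kernel of a killed or censored stable process in an open set $D\subset\R^d$ does not feel the boundary. This changes when a killed process is subordinated. In smooth sets the kernel then has the form $\sB(x,y)|x-y|^{-d-\alpha}$, with a boundary term $\sB$ that tends to zero at $\partial D$, and the killing function has the critical order $\mathrm{dist}(x,\partial D)^{-\alpha}$. Kim, Song and Vondra\v{c}ek \cite{KSV} used these two features to define a class of processes. They proved the Harnack inequality and, in $\kappa$-fat sets, Carleson's estimate. In the half-space they found that the boundary Harnack principle (BHP) holds for some members of the class and fails for others.

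Later work gave Green function and heat kernel estimates in the half-space \cite{KSV24, CKSV22}, and the BHP, its failure and Green function estimates in $C^{1,1}$ open sets \cite{CKSV24}. See \cite{CKSV26} for kernels that blow up at the boundary. These results require a smooth boundary and structural assumptions on the coefficients, which are used to construct barriers.

A principal use of the BHP is to describe all non-negative harmonic functions, that is, to identify the Martin boundary. For the isotropic stable process this was done in Lipschitz and $\kappa$-fat sets in \cite{Bo, SW}, and in arbitrary open sets by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08}. Extensions to other non-degenerate kernels \cite{JK, KSV18} rest on the BHP of \cite{BKK15}. For kernels decaying at the boundary this route is not available. As far as we know, their Martin boundary has been found only for subordinate killed processes, where harmonic functions can be transferred from the underlying process \cite{SV}. Ancona's theory \cite{An} does not apply either. In the hyperbolic geometry of the half-space the jumps have only exponential tails, and Gou\"ezel \cite{Go} showed that for random walks with such tails the Martin boundary need not be the geometric one.

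In this paper we solve the problem for the whole four-parameter family of \cite{KSV}, with no assumption on the open set and no regularity of the coefficients.

Let $\alpha\in(0,2)$ and $d>\alpha$. Let $D\ne\R^d$ be a non-empty open set, and write $\delta(x):=\mathrm{dist}(x,\partial D)$. Let $\beta_1,\dots,\beta_4\ge0$, where $\beta_1>0$ if $\beta_3>0$, and $\beta_2>0$ if $\beta_4>0$. As in \cite{KSV}, put
\begin{align*}
\sA(s,t,u):={}&\Big(\frac{s\wedge t}{u}\wedge1\Big)^{\beta_1}\Big(\frac{s\vee t}{u}\wedge1\Big)^{\beta_2}\\
&\times\log^{\beta_3}\Big(1+\frac{(s\vee t)\wedge u}{s\wedge t\wedge u}\Big)
\log^{\beta_4}\Big(1+\frac{u}{(s\vee t)\wedge u}\Big).
\end{align*}
Our only assumptions are the following, with some $C_0\ge1$.

\medskip
\noindent\textbf{(A1)} $\sB$ is a symmetric Borel function on $D\times D$, and
$$C_0^{-1}\sA(\delta(x),\delta(y),|x-y|)\le\sB(x,y)\le C_0\,\sA(\delta(x),\delta(y),|x-y|),\qquad x\ne y.$$

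\noindent\textbf{(A2)} $\kappa$ is a Borel function on $D$, and $C_0^{-1}\delta^{-\alpha}\le\kappa\le C_0\delta^{-\alpha}$.

\medskip
Set $J(x,y):=\sB(x,y)|x-y|^{-d-\alpha}$. Let $Y$ be the Hunt process associated with the closure of the form
$$\frac12\int_D\int_D(f(x)-f(y))^2J(x,y)\,dx\,dy+\int_Df^2\kappa\,dx,\qquad f\in C_c^\infty(D).$$
We write $\zeta$ for its lifetime, $\tau_O$ for its exit time from $O$, and $G(x,y)$ for its Green function. All functions vanish at the cemetery. A Borel function $f\ge0$ on $D$ is \emph{harmonic} in an open set $D'\subset D$ if $f(x)=\E_xf(Y_{\tau_O})<\infty$ whenever $O$ is open and relatively compact in $D'$, and $x\in O$.

To state the results, let $\gamma:=\alpha+\beta_1$ and $L(\lambda):=\log^{\beta_3}(e\lambda)$ for $\lambda\ge1$. For $0<s\le1$ let
$$\Phi(s):=s^{\beta_1}L(1/s),\qquad \Psi(s):=s^{\beta_1+\beta_2}\log^{\beta_4}(e/s),$$
and let $\Phi(s):=1$ for $s>1$. For $t>0$, $z\in\R^d$ and $x\in D$ define
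$$H_t(z):=\frac{t^\alpha}{(t+|z|)^{d+\alpha}}\Psi\Big(\frac{t}{t+|z|}\Big),\qquad
\vp_t(x):=\Big(\frac{\delta(x)}t\wedge1\Big)^\alpha\Phi\Big(\frac{\delta(x)}t\Big).$$
Let $\partial_\infty D$ be $\partial D$ if $D$ is bounded, and $\partial D\cup\{\infty\}$ otherwise. The Wiener integrals are
\begin{align*}
I(\xi)&:=\int_{D\cap\{\delta<1\}}H_{\delta(z)}(z-\xi)\,L(1/\delta(z))\,dz,\qquad \xi\in\partial D,\\
I(\infty)&:=\int_{D\cap\{\delta>1\}}H_{\delta(z)}(z)\,L(\delta(z))\,dz.
\end{align*}
Put $\partial_*D:=\{\xi\in\partial_\infty D:I(\xi)=\infty\}$. For $\xi\in\partial_\infty D$, let $\sH_\xi$ be the cone of non-negative harmonic functions in $D$ that are bounded outside every neighborhood of $\xi$. Fix $x_0\in D$.

\begin{thm}[Martin boundary]\label{t:martin}
Assume \textbf{(A1)}--\textbf{(A2)}.
\begin{itemize}
\item[(a)] If $\xi\in\partial_\infty D\setminus\partial_*D$, then $\sH_\xi=\{0\}$. If $\xi\in\partial_*D$, then $\sH_\xi$ consists of the multiples of one function $M(\cdot,\xi)$ with $M(x_0,\xi)=1$, and this function is minimal harmonic.
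\item[(b)] Let $\xi\in\partial D$. If $I(\xi)=\infty$, then
$$\lim_{D\ni y\to\xi}\frac{G(x,y)}{G(x_0,y)}=M(x,\xi),\qquad x\in D.$$
If $I(\xi)<\infty$, then no pointwise limit of these ratios along a sequence $y_n\to\xi$ is harmonic in $D$.
\item[(c)] The formula $h=\int_{\partial_*D}M(\cdot,\xi)\,\mu_h(d\xi)$ is a one-to-one correspondence between the non-negative harmonic functions $h$ in $D$ and the finite Borel measures $\mu_h$ on $\partial_*D$.
\end{itemize}
\end{thm}

The set $\partial_*D$ does not depend on the choice of $\sB$ and $\kappa$, although the Green functions for different choices are in general not comparable. When $\beta_3=\beta_4=0$, a point $\xi\in\partial D$ belongs to $\partial_*D$ if and only if
$$\int_{D\cap B(\xi,1)}\Big(\frac{\delta(z)}{|z-\xi|}\Big)^{\alpha+\beta_1+\beta_2}\frac{dz}{|z-\xi|^d}=\infty.$$
In a $\kappa$-fat set the interior balls at small scales make $I(\xi)$ infinite for every $\xi\in\partial D$. Thus \emph{the Martin boundary and the minimal Martin boundary of a bounded $\kappa$-fat open set coincide with $\partial D$, whether or not the BHP holds.} On the other hand, let $d\ge2$ and $a>0$, and consider the thorn
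$$\{(\widetilde x,x_d):\ 0<x_d<1/2,\ |\widetilde x|<x_d\log^{-a}(1/x_d)\}.$$
Its tip belongs to $\partial_*D$ exactly when $a(d-1+\alpha+\beta_1+\beta_2)\le1+\beta_3$. If all $\beta_i$ vanish, this is the test known for stable processes \cite{BK, BKK08}.

The rate of decay at the boundary depends on the coefficients, already in the half-space. It is carried by the function
$$S(x,t):=\int_DG(x,y)\vp_t(y)\delta(y)^{-\alpha}dy,\qquad x\in D,\ t>0,$$
which by \textbf{(A2)} is comparable to $\E_x\vp_t(Y_{\zeta-})$. The constants in the next two theorems depend only on $d,\alpha,\beta_1,\dots,\beta_4$ and $C_0$. In particular, they do not depend on $D$.

\begin{thm}[Green function estimates]\label{t:green}
Assume \textbf{(A1)}--\textbf{(A2)}. If $x,y\in D$ and $|x-y|\ge(\delta(x)\wedge\delta(y))/2$, then
$$G(x,y)\asymp\int S(x,\delta(z))S(y,\delta(z))H_{\delta(z)}(x-z)H_{\delta(z)}(y-z)\,\delta(z)^\alpha dz,$$
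where the integral is over $\{z\in D:\delta(z)>(\delta(x)\vee\delta(y))/2\}$. Moreover,
\begin{equation}\label{e:volterra}
S(x,t)\asymp\vp_t(x)+\int_{D\cap\{\delta(x)<\delta<t\}}S(x,\delta(z))\,\vp_t(z)H_{\delta(z)}(x-z)\,dz .
\end{equation}
\end{thm}

If $\beta_3=0$ and $\delta(x)\le t$, then \eqref{e:volterra} and Gronwall's lemma give
$$(\delta(x)/t)^{\gamma}e^{W/c}\lesssim S(x,t)\lesssim(\delta(x)/t)^{\gamma}e^{cW},\qquad
W:=\int_{D\cap\{\delta(x)<\delta<t\}}H_{\delta(z)}(x-z)\,dz.$$
Exponential bounds of this kind are known for quasi-metric kernels \cite{FNV}.

The next result is a form of the BHP that is valid for the whole class. For $\xi\in\partial D$, $R>0$ and $y\in D$, let $R_y:=R+|y-\xi|$ and
$$w_+(y):=\frac{R^\alpha}{R_y^{d+\alpha}}\sup_{0<s\le R}\frac{\sA(s,\delta(y),R_y)}{\Phi(s/R)},\qquad
w_-(y):=\frac{R^\alpha}{R_y^{d+\alpha}}\inf_{0<s\le R}\frac{\sA(s,\delta(y),R_y)}{\Phi(s/R)}.$$
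These weights satisfy $0<w_-(y)\le w_+(y)\lesssim R^\alpha R_y^{-d-\alpha}$.

\begin{thm}[Boundary Harnack principle]\label{t:bhp}
Assume \textbf{(A1)}--\textbf{(A2)}, and let $\xi\in\partial D$ and $R>0$.
\begin{itemize}
\item[(a)] Let $f\ge0$ be a function on $D$ that is harmonic and bounded in $D\cap B(\xi,R)$. Then
$$S(x,R)\int_Dfw_-\,dy\lesssim f(x)\lesssim S(x,R)\int_Dfw_+\,dy,\qquad x\in D\cap B(\xi,R/8).$$
\item[(b)] Let $f_1,f_2$ be two such functions, with $0<\int_Df_iw_+\,dy<\infty$. If $I(\xi)=\infty$, then $f_1/f_2$ has a finite positive limit at $\xi$.
\end{itemize}
\end{thm}

If $\beta_1=\beta_2$ and $\beta_3=\beta_4=0$, then $w_+=w_-$. So in this case, treated for the half-space in \cite[Theorem 1.3(a)]{KSV}, the usual scale invariant BHP holds in every open set with one constant. For the other parameters the only defect of the BHP is the difference between the two weights. Note that $\int_Dfw_+\,dy<\infty$ for every bounded $f$.

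\begin{thm}[Relative Fatou theorem]\label{t:fatou}
Assume \textbf{(A1)}--\textbf{(A2)}. Let $f\ge0$ and $h>0$ be harmonic in $D$. For $\mu_h$-almost every $\xi\in\partial D$ the following holds. Along every sequence $x_n\to\xi$ in $D$ with $\sup_n|x_n-\xi|/\delta(x_n)<\infty$, the ratio $f/h$ converges to $(d\mu_f/d\mu_h)(\xi)$, the density of the absolutely continuous part of $\mu_f$.
\end{thm}

For the stable process in $\kappa$-fat sets, such a theorem is due to Kim \cite{Ki}.

Let us see what the results say for the half-space model of \cite{KSV}, with its parameter $p\in((\alpha-1)_+,\alpha+\beta_1)$. The function $x_d^p$ is harmonic by \cite[Lemmas 5.4 and 9.5]{KSV} and the L\'evy system formula. Hence $M(\cdot,\infty)$ is a multiple of $x_d^p$, and $S(x,t)\asymp(1\wedge(x_d/t))^p$ by Theorem \ref{t:bhp}. Theorem \ref{t:green} becomes
$$G(x,y)\asymp\int_{x_d\vee y_d}^\infty\Big(\frac{x_dy_d}{t^2}\Big)^pt^\alpha H_t(x-y)\,\frac{dt}t,$$
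which recovers the estimates of \cite{KSV24}. If $2p>2\alpha+\beta_1+\beta_2$ and $y\to\infty$ with $y_d=1$, the limits of $G(\cdot,y)/G(x_0,y)$ are comparable to $x_d^{2\alpha+\beta_1+\beta_2-p}$ on $\{x_d\ge1\}$. So Theorem \ref{t:martin}(b) cannot be extended to $\xi=\infty$. We do not describe the non-harmonic limits of the Martin kernel, and we do not treat killing functions that violate the lower bound in \textbf{(A2)}.

The proofs use no barriers. The main point is that, while the BHP can fail in balls, the exit distribution from a whole layer $\{\delta<r\}$ always factorizes (Proposition \ref{p:layer}). Splitting each path at the point farthest from the boundary then reduces the problem to the scalar relation \eqref{e:volterra}. This splitting is modeled on the Wiener--Hopf factorization for random walks \cite[Chapter XII]{Fe}. We also use Meyer's decomposition of the jumps \cite{Me}, Doob's conditioned processes \cite{Do}, and the classical argument, going back to \cite{HW}, that uniformly comparable kernel functions are proportional.

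Section \ref{s:int} collects interior results, and Section \ref{s:bhp} contains the proof of Theorem \ref{t:bhp}(a). In Section \ref{s:red} we replace $Y$ by a discrete time kernel with no singularity on the diagonal. The layer estimates and Theorem \ref{t:green} are proved in Section \ref{s:layer}, and Theorem \ref{t:martin} in Section \ref{s:martin}. Section \ref{s:limits} deals with Theorems \ref{t:bhp}(b) and \ref{t:fatou}.

We assume \textbf{(A1)}--\textbf{(A2)} throughout. Unless stated otherwise, $c$, $c_i$ and the constants implicit in $\lesssim$ and $\asymp$ are positive and depend only on $d,\alpha,\beta_1,\dots,\beta_4,C_0$. The value of $c$ may change from line to line. Sets such as $\{\delta\ge r\}$ are understood as subsets of $D$. Dilations preserve the assumptions, with the same $C_0$, and they preserve the divergence of the Wiener integrals.

\section{Interior results}\label{s:int}

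By \cite[Lemma 2.1]{KSV}, $\sA(s,t,u)$ is almost increasing in $s$ and in $t$, and almost decreasing in $u$. Multiplying one argument by $\lambda\ge1$ changes $\sA$ by at most a factor $c\lambda^c$. Hence, for $\lambda\ge1$,
\begin{equation}\label{e:mono}
\frac{\sA(s,t,u)}{u^{d+\alpha}}\lesssim\lambda^c\,\frac{\sA(s',t',u')}{(u')^{d+\alpha}}\qquad\text{if }s\le s',\ t\le t',\ u\ge u'/\lambda .
\end{equation}
Also $\sA(s,t,u)\lesssim\Phi(s/u)$, and $\sA(s,t,u)\asymp\Phi(s/t)\Psi(t/u)$ for $s\le t\le u$. Put
$$\rho(x,y):=|x-y|+\delta(x)+\delta(y),\qquad j(x,y):=\frac{\sA(\delta(x),\delta(y),\rho(x,y))}{\rho(x,y)^{d+\alpha}}.$$
Call a pair $(x,y)$ \emph{close} if $x,y\in D$ and $|x-y|<(\delta(x)\wedge\delta(y))/2$. Then $J\gtrsim j$ on $D\times D$, and $J\asymp j$ for pairs in $D\times D$ that are not close. The following are immediate from the definitions:
\begin{align}
&\delta(x)^\alpha j(x,z)\asymp\vp_t(x)H_t(x-z)&&\text{if }\delta(x)\le\delta(z)=t,\label{e:up}\\
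&\delta(x)^\alpha\int_{\rho(x,y)\ge t}j(x,y)\,dy\lesssim\vp_t(x)&&\text{for all }t>0,\label{e:tail}\\
&(r/t)^\gamma\vp_r(x)\le\vp_t(x)\le(r/t)^\gamma L(t/r)\vp_r(x)&&\text{if }\delta(x)\le r\le t,\label{e:phi}\\
&H_r(z)\lesssim(r/t)^\alpha H_t(z)&&\text{if }r\le t\le|z|.\label{e:H}
\end{align}
Further, $H_t(z)\asymp H_t(z')$ when $|z-z'|\le t$, and $\int_{\R^d}H_t\asymp1$. Since one of $|z'|$, $|z-z'|$ is at least $|z|/2$, we also have $H_t*H_t\lesssim H_t$.

It is convenient to realize $Y$ as a subprocess of a stable-like process. Let $J'(x,y):=c_1|x-y|^{-d-\alpha}$ for all pairs in $\R^d\times\R^d$ that are not close, and $J':=0$ for close pairs. If $x\in D$ and $(x,y)$ is not close, then $|x-y|\ge\delta(x)/3$. So we can fix $c_1$ such that $\int J'(x,y)\,dy\le\kappa(x)$ on $D$. The symmetric kernel $J\1_{D\times D}+J'$ is comparable to $|x-y|^{-d-\alpha}$. By \cite{CK} it defines a process on $\R^d$, starting from every point, with a continuous transition density comparable to $t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$. We obtain $Y$ by killing this process upon leaving $D$, at the first jump coming from $J'$, and at the additional rate $\kappa-\int J'(\cdot,y)\,dy$.

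Thus $Y$ starts from every point and has a transition density. As usual, $G$ is the symmetric version of the Green function that is excessive in each variable. It satisfies $G(x,y)=\E_xG(Y_\tau,y)$ when $\tau$ is the hitting time of an open neighborhood of $y$, so $G(\cdot,y)$ is harmonic in $D\setminus\{y\}$; see \cite[Section VI.1]{BG}. The heat kernel bound and the inequality $\int G(x,y)\kappa(y)\,dy\le1$ give
\begin{equation}\label{e:G0}
G(x,y)\lesssim|x-y|^{\alpha-d},\qquad\int_DG(x,y)\delta(y)^{-\alpha}dy\le C_0 .
\end{equation}
For $r\le\delta(x)/2$ the killing rate in $B(x,r)$ is at most $cr^{-\alpha}$. The exit time estimates for the stable-like process therefore give
\begin{equation}\label{e:exit}
\P_x(\tau_{B(x,r)}\le sr^\alpha)\lesssim s,\qquad\sup_z\E_z\tau_{B(x,r)}\asymp\E_x\tau_{B(x,r)}\asymp r^\alpha .
\end{equation}

\begin{lemma}\label{l:harnack}
Let $f\ge0$ be a function on $D$.
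\begin{itemize}
\item[(a)] If $f$ is harmonic in $B(x,r)\cup B(y,r)\subset D$ and $|x-y|<\lambda r$, then $f(x)\le c(\lambda)f(y)$.
\item[(b)] If $f$ is harmonic in $B(x,r)\subset D$, then $|f(x)-f(y)|\lesssim\|f\|_\infty(|x-y|/r)^{c}$ for $y\in B(x,r/2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Up to scaling, these are \cite[Theorems 1.1 and 3.14]{KSV}. Their hypotheses follow from \textbf{(A1)}--\textbf{(A2)}, except for the continuity condition (B4) of \cite{KSV}. That condition enters the proofs in \cite[Section 3.3]{KSV} only through \cite[Lemma 3.9]{KSV}, which is contained in \eqref{e:exit}.
\end{proof}

Write $\tau_x:=\tau_{B(x,\delta(x)/2)}$. The \emph{walk on balls} $(X_n)$ is defined by $X_0:=Y_0$, with $X_{n+1}$ the position of $Y$ when it next leaves $B(X_n,\delta(X_n)/2)$. By \eqref{e:exit}, $\P_x(\tau_x=\zeta)=\E_x\int_0^{\tau_x}\kappa(Y_s)\,ds\gtrsim1$. So there is $\theta_0<1$ with
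\begin{equation}\label{e:walk}
\P_x(X_n\in D)\le\theta_0^n .
\end{equation}
In particular, almost surely $Y$ stays in a compact subset of $D$ until it dies.

Suppose that $f\ge0$ is harmonic and bounded in $D\cap B(\xi,R)$, and let $r<R$. Exhausting $D\cap B(\xi,r)$ by the sets $B(\xi,r)\cap\{\delta>1/n\}$, we get $f(x)=\E_xf(Y_\tau)$ for $\tau=\tau_{D\cap B(\xi,r)}$. By the strong Markov property this holds for every earlier stopping time as well. We use this fact without further mention.

\section{Carleson's estimate and the boundary Harnack principle}\label{s:bhp}

In this section $\xi\in\partial D$, and $f\ge0$ is harmonic and bounded in $D\cap B(\xi,R)$. In the proofs we take $R=1$, by scaling. We put $B_n:=D\cap B(\xi,n/8)$ and $\ell_i:=1/(16i^2)$, so that $\sum_{i\ge1}\ell_i<1/8$.

\begin{prop}\label{p:carleson}
We have
$$\sup_{D\cap B(\xi,R/2)}f\lesssim R^\alpha\int_Df(y)\,\frac{\sA(R,\delta(y),R_y)}{R_y^{d+\alpha}}\,dy .$$
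\end{prop}
\begin{proof}
Denote the integral by $F$. We claim that
\begin{equation}\label{e:c1}
\E_z[f(X_1);\,|X_1-z|\ge\ell]\lesssim\ell^{-c}F,\qquad z\in B_5,\ 0<\ell\le1 .
\end{equation}
Suppose first that $\delta(z)\le\ell$. If $z'\in B(z,\delta(z)/2)$ and $|y-z|\ge\ell$, then $|y-z'|\gtrsim\ell R_y$. So \eqref{e:c1} follows from the L\'evy system formula, \eqref{e:mono} and \eqref{e:exit}. If $\delta(z)>\ell$, the left side of \eqref{e:c1} is at most $f(z)$. By Lemma \ref{l:harnack}(a), $f(z)$ is comparable to the mean of $f$ over $B(z,\delta(z)/4)$, and this mean is at most $c\ell^{-c}F$.

Start the walk at $x\in B_4$, and stop it at the first $i$ with $|X_i-X_{i-1}|\ge\ell_i$, or at time $n$. Before such a step the walk stays in $B_5$. By harmonicity, \eqref{e:walk} and \eqref{e:c1},
$$f(x)\le\theta_0^n\sup_{B_5}f+c\sum_{i\ge1}\theta_0^{i-1}\ell_i^{-c}F .$$
Now let $n\to\infty$.
\end{proof}

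\begin{proof}[Proof of Theorem \ref{t:bhp}(a)]
Let $\tau:=\tau_{B_3}$ and $s(x):=\E_x\int_0^\tau\Phi(\delta(Y_t))\,dt$. Note that $s\le S(\cdot,1)\lesssim1$. Let $x\in B_1$.

\emph{Step 1.} We show that
\begin{equation}\label{e:c2}
\P_x(Y_\tau\in D)\lesssim s(x)\asymp S(x,1).
\end{equation}
While the walk is in $B_2$, the process $Y$ stays in $B_3$. So if $Y_\tau\in D$, there is a first $n$ with $X_n\in D\setminus B_2$. Since $|X_n-x|\ge1/8$, there is $i\in\{1,\dots,n\}$ with $|X_{n-i+1}-X_{n-i}|\ge\ell_i$, and the walk survives the $i-1$ steps after this one. For $z\in B_2$, the L\'evy system formula and \eqref{e:tail}, \eqref{e:phi}, \eqref{e:exit} give
$$\P_z(X_1\in D,\,|X_1-z|\ge\ell_i)\lesssim\vp_{\ell_i}(z)\le\ell_i^{-\gamma}\vp_1(z)\asymp\ell_i^{-\gamma}\,\E_z\int_0^{\tau_z}\Phi(\delta(Y_t))\,dt .$$
Summing over $i$ and $l=n-i$, we obtain
$$\P_x(Y_\tau\in D)\lesssim\sum_{i\ge1}\theta_0^{i-1}\ell_i^{-\gamma}\sum_{l\ge0}\E_x[\vp_1(X_l);\,X_0,\dots,X_l\in B_2]\lesssim s(x).$$
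Since $S(x,1)=s(x)+\E_xS(Y_\tau,1)$, this proves \eqref{e:c2}.

\emph{Step 2.} If $z\in B_3$ and $y\in D\setminus B_4$, then $|z-y|\asymp R_y$, and so $J(z,y)\lesssim\Phi(\delta(z))w_+(y)$. Hence
$$f(x)=\E_xf(Y_\tau)\le\P_x(Y_\tau\in D)\sup_{B_4}f+c\,s(x)\int_Dfw_+\,dy .$$
The weight in Proposition \ref{p:carleson} is at most $w_+$. So the upper bound follows from \eqref{e:c2}.

\emph{Step 3.} For all $z\in B_3$ and $y\in D$ we have $|z-y|\le R_y$, and so $J(z,y)\ge c_1\Phi(\delta(z))w_-(y)$. Mark each jump from $z\in B_3$ to $y\in D$, independently, with probability $c_1\Phi(\delta(z))w_-(y)/J(z,y)$. Let $\sigma'$ be the time of the first marked jump, and let $s'(x):=\E_x\int_0^{\tau\wedge\sigma'}\Phi(\delta(Y_t))\,dt$. By the L\'evy system formula,
$$f(x)\ge\E_x[f(Y_{\sigma'});\,\sigma'\le\tau]=c_1s'(x)\int_Dfw_-\,dy .$$
In the same way $\P_x(\sigma'\le\tau)\lesssim s'(x)$. Therefore $s(x)\le s'(x)+\P_x(\sigma'\le\tau)\sup s\lesssim s'(x)$, and the lower bound follows from \eqref{e:c2}.
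\end{proof}

\section{Reduction to a kernel without singularity}\label{s:red}

Let $q(x,y):=\rho(x,y)/(\delta(x)\wedge\delta(y))$. Note that $q(x,z)\lesssim q(x,y)q(y,z)$. We call $w:D\to[0,\infty]$ \emph{moderate} if
$$w(y)\lesssim q(x,y)^{n_0}w(x),\qquad x,y\in D .$$
Here $n_0\ge\gamma+1$ is fixed so large that $\vp_t$ and $\delta^\alpha j(\cdot,z)$ are moderate, uniformly in $t$ and $z$. Sums, integrals and limits of uniformly moderate functions are moderate. A moderate function that is finite at one point is locally bounded, and one that vanishes at a point vanishes identically.

Let $J_\Lambda:=J\wedge(\Lambda j)$, with $\Lambda$ so large that $J_\Lambda=J$ for pairs that are not close. Mark each jump of $Y$ from $x$ to $y\in D$, independently, with probability $J_\Lambda(x,y)/J(x,y)$. Let $\sigma$ be the time of the first marked jump. If there is none, then $\sigma:=\infty$ and $Y_\sigma$ is the cemetery.

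\begin{lemma}\label{l:short}
We can choose $\Lambda$, depending only on $d,\alpha,\beta_1,\dots,\beta_4,C_0$, so that
$$\E_x\sup_{s<\sigma\wedge\zeta}q(x,Y_s)^{2n_0}\lesssim1\qquad\text{and}\qquad\E_x\sup_{s<\sigma\wedge\zeta}h(Y_s)<\infty$$
for all $x\in D$ and all $h\ge0$ harmonic in $D$.
\end{lemma}
\begin{proof}
Integrating over $|y-z|\le c\Lambda^{-1/(d+\alpha)}\delta(z)$ shows that marked jumps leave $z$ at rate at least $c\Lambda^{\alpha/(d+\alpha)}\delta(z)^{-\alpha}$. Hence $\E_x[\sigma\wedge\tau_x]\lesssim\Lambda^{-\alpha/(d+\alpha)}\delta(x)^\alpha$. By \eqref{e:exit} and Markov's inequality,
$$\eps:=\sup_x\P_x(\tau_x<\sigma)\lesssim\inf_{s>0}\big(s+s^{-1}\Lambda^{-\alpha/(d+\alpha)}\big),$$
which tends to zero as $\Lambda\to\infty$. The number $n^*$ of steps of the walk completed before $\sigma\wedge\zeta$ satisfies $\P_x(n^*\ge n)\le\eps^n$. Unmarked jumps join close pairs, so $q(X_{n-1},X_n)\le c$ for $n\le n^*$. Together with Lemma \ref{l:harnack}(a), this gives
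$$q(x,Y_s)\le c_1^{n^*+1},\qquad h(Y_s)\le c_1^{n^*+1}h(x),\qquad s<\sigma\wedge\zeta,$$
with $c_1\ge1$ independent of $\Lambda$. Choose $\Lambda$ so that $\eps c_1^{2n_0}\le1/2$.
\end{proof}

From now on $\Lambda$ is fixed, and so $J_\Lambda\asymp j$. Define
\begin{gather*}
m(dx):=\delta(x)^{-\alpha}dx,\qquad v(x,y):=\delta(x)^\alpha J_\Lambda(x,y)\delta(y)^\alpha,\\
Vf:=\int_Dv(\cdot,y)f(y)\,m(dy),\qquad\sG f:=\int_DG(\cdot,y)f(y)\,m(dy).
\end{gather*}
The process $Y$ killed at $\sigma$ is symmetric, because $J_\Lambda/J$ is symmetric. Let $(Q_t)$ be the transition semigroup of its time change by $\int_0^t\delta(Y_s)^{-\alpha}ds$. This semigroup is $m$-symmetric \cite[Section 6.2]{FOT}. Set
$$U:=\int_0^\infty Q_t\,dt,\quad T:=\int_0^\infty Q_t\,\frac{dt}{\sqrt{\pi t}},\quad P:=UV,\quad K:=TVT,\quad N:=\sum_{n\ge0}K^n .$$
These are positive kernels, and $T^2=U$. Each $T(x,\cdot)$ is absolutely continuous, since $U(x,\cdot)$ is. The L\'evy system formula gives
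\begin{equation}\label{e:P}
Pf(x)=\E_xf(Y_\sigma),\qquad U(V1+\delta^\alpha\kappa)\le1 .
\end{equation}
Only finitely many jumps are marked. Decomposing the path at these jumps, we get
\begin{equation}\label{e:series}
\sG=\sum_{n\ge0}P^nU=TNT .
\end{equation}
In what follows, densities are taken with respect to $m$ unless stated otherwise.

\begin{lemma}\label{l:K}
\begin{itemize}
\item[(a)] $Tw\asymp w$ for every moderate $w$.
\item[(b)] $K$ has a symmetric density $k(x,y)\asymp\delta(x)^\alpha j(x,y)\delta(y)^\alpha$, and $P$ has a density comparable to $k$. There is $\theta<1$ such that $P1\le\theta$ and $K^n1\lesssim\theta^n$.
\item[(c)] The density $g(x,y):=N[k(\cdot,y)](x)$ of $\sum_{n\ge1}K^n$ is finite, symmetric and moderate in each variable. The density of $\sum_{n\ge1}P^n$ is comparable to $g$, and $S(\cdot,t)\asymp N\vp_t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $A:=\int_0^{\sigma\wedge\zeta}\delta(Y_s)^{-\alpha}ds$. Then $Tw(x)\lesssim\E_x[\sqrt A\,\sup_{s<\sigma\wedge\zeta}w(Y_s)]$. This is at most $cw(x)$ by the Cauchy--Schwarz inequality, \eqref{e:G0} and Lemma \ref{l:short}. For the lower bound, note that $\P_x(\sigma\wedge\tau_x>c\delta(x)^\alpha)\ge1/2$ for a small $c$.

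(b) By the $m$-symmetry of $T$, the kernel $K$ has the density
$$k(x,y)=\iint v(x',y')\,T(x,dx')\,T(y,dy').$$
The estimates for $k$ and for the density of $P$ follow from (a). Since $V1\asymp\delta^\alpha\kappa\asymp1$, there is $\theta<1$ with $V1\le\theta(V1+\delta^\alpha\kappa)$. By \eqref{e:P}, $P1\le\theta$, and the function $\chi:=T(V1+\delta^\alpha\kappa)$ satisfies $K\chi\le TV1\le\theta\chi$. As $\chi\asymp1$, we get $K^n1\lesssim\theta^n$.

(c) The function $g$ is finite because $k(\cdot,y)$ and $N1$ are bounded. It is symmetric because $k$ is. It is an integral of the moderate functions $k(z,\cdot)$, so it is moderate. The function $N\vp_t=\vp_t+KN\vp_t$ is moderate for the same reason. The last two claims follow from (a), since $\sum_{n\ge1}P^n=TNTV$ and $S(\cdot,t)=TNT\vp_t$.
\end{proof}

Let $\Gamma(x,y):=\E_xG(Y_\sigma,y)$. By the symmetry of $G$ and \eqref{e:series},
\begin{equation}\label{e:Gamma}
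\Gamma(x,y)=\iint g(x',y')\,T(x,dx')\,T(y,dy')\asymp g(x,y),\qquad x,y\in D .
\end{equation}
Since $g(\cdot,y)=k(\cdot,y)+Kg(\cdot,y)$ and $TK=PT$, we also have
\begin{equation}\label{e:Gamma2}
\Gamma(\cdot,y)-P\Gamma(\cdot,y)\asymp k(\cdot,y).
\end{equation}

\begin{lemma}\label{l:transfer}
\begin{itemize}
\item[(a)] A finite Borel function $h\ge0$ is harmonic in $D$ if and only if $Ph=h$.
\item[(b)] If $|x-y|\ge\delta(y)/4$, then $0\le G(x,y)-\Gamma(x,y)\lesssim\Gamma(x,y)/q(x,y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $h$ be harmonic, and let $\tau_n$ be the exit times from relatively compact open sets increasing to $D$. Then
$$h(x)=\E_x[h(Y_\sigma);\,\sigma\le\tau_n]+\E_x[h(Y_{\tau_n});\,\tau_n<\sigma\wedge\zeta].$$
Almost surely $\tau_n=\zeta$ for large $n$. So the first term increases to $Ph(x)$, and the second tends to zero by Lemma \ref{l:short} and dominated convergence.

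Conversely, let $Ph=h$. Then $h$ is moderate, hence locally bounded. Let $\tau$ be the exit time from a relatively compact open set. The strong Markov property gives $h(x)=\E_xh(Y_{\sigma\wedge\tau})$. By iteration $h(x)=\E_xh(Y_{\sigma_n\wedge\tau})$, where $\sigma_n$ is the time of the $n$th marked jump. Let $n\to\infty$, using bounded convergence on $\{\sigma_n<\tau\}$ and monotone convergence on the complement.

(b) Since $G(\cdot,y)$ is excessive, $\Gamma\le G$. Let $\tau$ be the hitting time of $B(y,9\delta(y)/10)$. Every jump from outside this ball into $B(y,\delta(y)/4)$ is marked. So $|Y_\tau-y|\ge\delta(y)/4$ on $\{\tau<\sigma\}$, and $q(x,Y_\tau)\asymp q(x,y)$ there. By \eqref{e:G0} and Lemma \ref{l:short},
$$G(x,y)=\E_xG(Y_{\tau\wedge\sigma},y)\le\Gamma(x,y)+c\,\delta(y)^{\alpha-d}q(x,y)^{-2n_0}.$$
Finally, $\delta(y)^{\alpha-d}\asymp k(y,y)\lesssim q(x,y)^{n_0}k(x,y)$ and $k\lesssim\Gamma$.
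\end{proof}

\section{Estimates in boundary layers}\label{s:layer}

A \emph{path} from $x$ to $y$ is a sequence $x=z_0,z_1,\dots,z_n=y$ in $D$, with $n\ge1$. Its weight is $\prod_ik(z_{i-1},z_i)$. Integrating the interior points against $m$ and summing over $n$, we get the total weight $g(x,y)$.

Let $D_r:=\{\delta<r\}$, and let $g_r(x,y)=g_r(y,x)$ be the total weight of the paths whose interior points lie in $D_r$. Put $K_rf:=K(\1_{D_r}f)$ and $N_r:=\sum_{n\ge0}K_r^n$. Then $g_r(x,y)=N_r[k(\cdot,y)](x)$, and $N_r(x,dz)$ is the sum of the unit mass at $x$ and $\1_{D_r}(z)g_r(x,z)\,m(dz)$. Splitting a path at its first step into $\{\delta\ge r\}$ gives, for $f\ge0$,
\begin{align}
Nf(x)&=N_rf(x)+\int_{\{\delta\ge r\}}g_r(x,z)Nf(z)\,m(dz),\label{e:first}\\
g(x,y)&=g_r(x,y)+\int_{\{\delta\ge r\}}g_r(x,z)g(z,y)\,m(dz).\label{e:firstg}
\end{align}
By \eqref{e:tail}, $K\1_{\{\delta\ge r\}}\lesssim\vp_r$. Hence \eqref{e:first} and Lemma \ref{l:K} imply
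\begin{equation}\label{e:NS}
Nf\le N_rf+c\|f\|_\infty N_r\vp_r,\qquad N_r\vp_r\asymp S(\cdot,r).
\end{equation}

\subsection{Factorization}

\begin{lemma}\label{l:long}
If $\delta(x)\vee\delta(y)\le r\le|x-y|$, then $g_r(x,y)\lesssim N_r\vp_r(x)\,r^\alpha H_r(x-y)$.
\end{lemma}
\begin{proof}
Let $R:=|x-y|$. For every path from $x$ to $y$ there is $i\ge1$ such that the $i$th step, counted from the end, has length at least $R/(2i^2)$. Suppose that this step goes from $z$ to $z'$, with $\delta(z)\vee\delta(z')\le r$. By \eqref{e:mono},
$$k(z,z')\lesssim i^c\,\delta(z)^\alpha r^\alpha\,\frac{\sA(\delta(z),r,R)}{R^{d+\alpha}}\asymp i^c\vp_r(z)\,r^\alpha H_r(x-y).$$
Integrating $\vp_r(z)$ over the part of the path before this step gives $N_r\vp_r(x)$. By symmetry, the last $i-1$ steps, integrated also over $z'$ if $i>1$, have total weight at most $K^{i-1}1(y)\lesssim\theta^i$. Now sum over $i$.
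\end{proof}

\begin{prop}\label{p:layer}
If $\delta(x)\le r\le t=\delta(z)$, then
$$g_r(x,z)\asymp N_r\vp_t(x)\,t^\alpha H_t(x-z).$$
In particular, $g_t(x,z)\asymp S(x,t)\,t^\alpha H_t(x-z)$.
\end{prop}
\begin{proof}
Let $\nu(dy):=\vp_t(y)N_r(x,dy)$. Its total mass is $|\nu|=N_r\vp_t(x)$. By \eqref{e:up},
$$g_r(x,z)\asymp t^\alpha\int H_t(y-z)\,\nu(dy).$$
On $D_r\setminus B(x,t)$ the Lebesgue density of $\nu$ is $g_r(x,y)t^{-\alpha}\Phi(\delta(y)/t)$. By Lemma \ref{l:long}, \eqref{e:phi} and \eqref{e:H}, this is at most a constant times
$$N_r\vp_r(x)(r/t)^\gamma L(t/r)H_r(x-y)\le|\nu|L(t/r)H_r(x-y)\lesssim|\nu|H_t(x-y).$$
The upper bound follows, because $H_t*H_t\lesssim H_t$ and $H_t(y-z)\asymp H_t(x-z)$ for $y\in B(x,t)$. The density estimate also shows that $\nu(B(x,c_1t))\ge|\nu|/2$ for a large constant $c_1$. This gives the lower bound. The last claim follows from \eqref{e:NS}.
\end{proof}

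Since $|\nabla\delta|=1$ almost everywhere in $D$, each level set of $\delta$ in $D$ is a null set. So we may assume that the integrated points of a path have distinct values of $\delta$. Split each path contributing to $N_r\vp_t(x)$ at the point where $\delta$ is largest. For $\delta(x)<r\le t$ this gives
$$N_r\vp_t(x)=N_{\delta(x)}\vp_t(x)+\int_{\{\delta(x)<\delta<r\}}g_{\delta(z)}(x,z)\,N_{\delta(z)}\vp_t(z)\,m(dz).$$
Now $N_{\delta(z)}\vp_t(z)\asymp\vp_t(z)$, because $N1\lesssim1$ and $\vp_t$ is an almost increasing function of $\delta$. Thus, by Proposition \ref{p:layer},
\begin{equation}\label{e:volt2}
N_r\vp_t(x)\asymp\vp_t(x)+\int_{\{\delta(x)<\delta<r\}}S(x,\delta(z))\,\vp_t(z)H_{\delta(z)}(x-z)\,dz .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:green}]
For $t>\delta(x)$, \eqref{e:volterra} is \eqref{e:volt2} with $r=t$. For $t\le\delta(x)$ it says that $S(x,t)\asymp1$, which holds by Lemma \ref{l:K}.

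The assumption on $x,y$ implies $|x-y|\ge\delta(y)/3$. So $G(x,y)\asymp g(x,y)$ by Lemma \ref{l:transfer}(b) and \eqref{e:Gamma}. We may assume that $\delta(x)\le\delta(y)=:t$. Splitting paths at the point where $\delta$ is largest gives the identity
$$g(x,y)=g_t(x,y)+\int_{\{\delta>t\}}g_{\delta(z)}(x,z)\,g_{\delta(z)}(y,z)\,m(dz).$$
By Proposition \ref{p:layer}, the second term is comparable to the part of the integral in the theorem over $\{\delta>t\}$. The first term is comparable to $S(x,t)t^\alpha H_t(x-y)$.

On $\{t/2<\delta\le t\}$ the integrand in the theorem is comparable to $S(x,t)t^\alpha H_t(x-z)H_t(y-z)$. Its integral over this set is at most $cS(x,t)t^\alpha H_t(x-y)$, since $H_t*H_t\lesssim H_t$. The reverse inequality holds because the set contains a ball of radius $t/4$ whose center is at distance $t/4$ from $y$.
\end{proof}

\subsection{The one-dimensional problem}

For $x\in\R^d$ let $\omega_x$ be the image of the measure $\1_D(z)H_{\delta(z)}(x-z)\,dz$ under $\delta$. It is a locally finite measure on $(0,\infty)$ without atoms, and
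\begin{equation}\label{e:omega}
\omega_x\asymp\omega_{x'}\quad\text{on }[\,|x-x'|,\infty).
\end{equation}
For $x\in D$ let $b_x(s):=s^\gamma S(x,s)$. Let $\pi_x$ be the measure on $[\delta(x),\infty)$ that has an atom of mass $\delta(x)^\gamma$ at $\delta(x)$, and equals $b_x(s)\,\omega_x(ds)$ on $(\delta(x),\infty)$. Then \eqref{e:volt2} says that, for $\delta(x)<r\le t$,
\begin{equation}\label{e:1d}
N_r\vp_t(x)\asymp t^{-\gamma}\int_{(0,r)}L(t/s)\,\pi_x(ds),\qquad b_x(r)\asymp\int_{(0,r)}L(r/s)\,\pi_x(ds).
\end{equation}

If $\beta_3=0$, the first expression is a function of $t$ times a function of $(x,r)$. The next lemma is the substitute for this when $\beta_3>0$.

\begin{lemma}\label{l:theta}
For $\delta(x)<r\le t$ we have $N_r\vp_t(x)\asymp t^{-\gamma}b_x(r)\big(1+L(t/r)\Theta_r(x)\big)$, where
$$\Theta_r(x):=\inf\Big\{L(r/s)^{-1}+\omega_x((s,r)):\ \sqrt{r\delta(x)}\le s\le r\Big\}.$$
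\end{lemma}
\begin{proof}
Let $A:=\int_{(0,r)}L(r/s)\,\pi_x(ds)\asymp b_x(r)$ and $B:=\pi_x((0,r))$. Since $L(t/s)\asymp L(r/s)+L(t/r)$ for $s\le r\le t$, it suffices to show that $B\asymp A\,\Theta_r(x)$. By \eqref{e:1d}, $b_x\lesssim A$ on $(\delta(x),r)$. So for every admissible $s$,
$$B=\pi_x((0,s])+\pi_x((s,r))\le A\,L(r/s)^{-1}+cA\,\omega_x((s,r)).$$

For the opposite bound, let $s$ be an admissible number with $\omega_x((s,r))=L(r/s)^{-1}$. If there is none, let $s:=\sqrt{r\delta(x)}$. By continuity $\omega_x((s,r))\le L(r/s)^{-1}$ in both cases, so $\Theta_r(x)\le2L(r/s)^{-1}$. It remains to prove that $A\lesssim L(r/s)B$. Clearly
$$A\le cL(r/s)B+A',\qquad A':=\int_{(0,s^2/r)}L(r/s')\,\pi_x(ds').$$
In the second case $A'=0$. In the first case, note that $s''/s'\ge\sqrt{r/s'}$ whenever $s'<s^2/r$ and $s''>s$. Hence $b_x\gtrsim A'$ on $(s,r)$ by \eqref{e:1d}. Therefore $B\gtrsim A'\omega_x((s,r))=A'/L(r/s)$.
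\end{proof}

\begin{prop}\label{p:compare}
In each of the following two cases,
$$\frac{g_r(x,z)}{S(x,r)}\asymp\frac{g_r(x',z)}{S(x',r)}\qquad\text{for all }z\in\{\delta\ge r\}.$$
\begin{itemize}
\item[(a)] $\xi\in\partial D$ and $r>0$ are given, and $x,x'\in D$ are sufficiently close to $\xi$.
\item[(b)] $x,x'\in D$ are given, and $r$ is sufficiently large.
\end{itemize}
The comparison constants do not depend on $\xi$, $r$, $x$ or $x'$.
\end{prop}
\begin{proof}
In both cases $x,x'\in D_r$ and $|x-x'|\le r$. By Proposition \ref{p:layer} and Lemma \ref{l:theta}, it is enough to show that $\Theta_r(x)\asymp\Theta_r(x')$. If $\beta_3=0$, then $\Theta_r=1$. So let $\beta_3>0$.

(a) Since $\omega_\xi((0,r))>0$, there is $s_0\in(0,r)$ with $L(r/s_0)^{-1}\le\omega_\xi((s_0,r))$. Let $|x-\xi|\le s_0^2/r$. Then $s_0$ is admissible, and $\omega_x\asymp\omega_\xi$ on $[s_0,r]$. For $s<s_0$ the expression in the definition of $\Theta_r(x)$ is at least $\omega_x((s_0,r))$, which is comparable to the value of that expression at $s_0$. Hence
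$$\Theta_r(x)\asymp\inf\{L(r/s)^{-1}+\omega_\xi((s,r)):\ s_0\le s\le r\}.$$
The right side does not depend on $x$.

(b) For large $r$, \eqref{e:omega} applies on both admissible intervals. Between their left endpoints $L(r/s)$ varies by a factor that tends to $1$ as $r\to\infty$, and $\omega_x((s,r))$ is non-increasing in $s$. So the two infima are comparable.
\end{proof}

\emph{In the rest of the paper we assume, by scaling, that $\delta(x_0)=1$.} Put
$$I_r(\xi):=\int_r^1L(1/s)\,\omega_\xi(ds)\quad(r<1),\qquad I_r(\infty):=\int_1^rL(s)\,\omega_{x_0}(ds)\quad(r>1).$$
These quantities are unbounded in $r$ exactly when $I(\xi)=\infty$ and $I(\infty)=\infty$, respectively.

\begin{lemma}\label{l:wiener}
\begin{itemize}
\item[(a)] If $\xi\in\partial D$, $y\in D$ and $|y-\xi|<r<1$, then
$$e^{-cI_r(\xi)}\lesssim\frac{N_r\vp_1(y)}{S(y,1)}\lesssim\frac1{I_{\sqrt r}(\xi)},\qquad N(\vp_1\wedge r^\gamma)(y)\lesssim N_r\vp_1(y).$$
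\item[(b)] If $1<r\le t$, then $I_{\sqrt r}(\infty)\lesssim N_r\vp_t(x_0)/\vp_t(x_0)\lesssim e^{cI_r(\infty)}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $F(s):=\int_{(0,s)}L(1/s')\,\pi_y(ds')$. By \eqref{e:1d}, $F(r)\asymp N_r\vp_1(y)$, $F(1)\asymp S(y,1)$, and $F(s^2)\lesssim b_y(s)\lesssim F(s)$ for $r\le s\le1$. By \eqref{e:omega},
$$dF(s)\asymp b_y(s)L(1/s)\,\omega_\xi(ds)\quad\text{on }[r,1].$$
Gronwall's lemma gives $F(1)\le F(r)e^{cI_r(\xi)}$. Integrating over $[\sqrt r,1]$ gives $F(1)\gtrsim F(r)I_{\sqrt r}(\xi)$. The last claim follows from \eqref{e:NS}, because $r^\gamma\vp_r\le\vp_1$ on $D_r$.

(b) By \eqref{e:1d} the quotient is comparable to $L(t)^{-1}\int_{[1,r)}L(t/s)\,\pi_{x_0}(ds)$, which is at most $F(r):=\pi_{x_0}([1,r))$. Also $L(s)\lesssim b_{x_0}(s)\lesssim L(s)F(s)$ for $s>1$. The upper bound follows from Gronwall's lemma. The lower bound follows because $L(t/s)\gtrsim L(t)$ for $s\le\sqrt r$.
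\end{proof}

\section{Proof of Theorem \ref{t:martin}}\label{s:martin}

Let $\xi\in\partial D$. Applying Theorem \ref{t:bhp}(a) to $G(z,\cdot)$, we get
\begin{equation}\label{e:dom}
G(z,y)\le c(R)\,S(y,1)\int_DG(z,z')w_+(z')\,dz'
\end{equation}
for $|z-\xi|\ge2R$ and $|y-\xi|<R/8$. By \eqref{e:G0}, the integral is a bounded, $m$-integrable function of $z$. Take $z=x_0$ and $R=1/2$, and use Proposition \ref{p:layer} for the lower bound. This gives
\begin{equation}\label{e:gS}
G(x_0,y)\asymp g(x_0,y)\asymp S(y,1)\qquad\text{for $y$ near $\xi$},
\end{equation}
with constants depending on $\xi$.

Let $\sC$ be the set of functions $Tw$ with $0\le w\le c_1q(x_0,\cdot)^{n_0}$, where $c_1$ is a large constant. We give it the topology of pointwise convergence. These $w$ form a weak$^*$ compact metrizable subset of a weighted $L^\infty$ space, on which each map $w\mapsto Tw(x)$ is continuous. So $\sC$ is compact and metrizable. By \eqref{e:Gamma} and \eqref{e:series}, it contains the functions
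$$M_y:=\frac{\Gamma(\cdot,y)}{\Gamma(x_0,y)},\quad y\in D,\qquad\text{and}\qquad\frac{S(\cdot,t)}{S(x_0,t)},\quad t>0 .$$
Let $\sM$ be the closure of $\{(y,M_y):y\in D\}$ in $(D\cup\partial_\infty D)\times\sC$. We say that $M$ \emph{lies over} $\xi$ if $(\xi,M)\in\sM$. As $y\to\xi\in\partial_\infty D$, we have $q(x,y)\to\infty$ for every $x$. So, by Lemma \ref{l:transfer}(b), the functions lying over such a $\xi$ are exactly the pointwise limits of $G(\cdot,y_n)/G(x_0,y_n)$ with $y_n\to\xi$.

\begin{lemma}\label{l:fibre}
Let $M$ lie over $\xi$. Then $PM\le M$, and $M$ is harmonic in $D$ if and only if $PM(x_0)=1$. If $M$ is harmonic, then $\xi\in\partial_\infty D$ and $M\in\sH_\xi$. If $\xi\in\partial D$, then $M$ is harmonic if and only if $I(\xi)=\infty$.
\end{lemma}
\begin{proof}
Let $y_n\to\xi$ and $M_{y_n}\to M$. For a compact set $F\subset D$, bounded convergence gives $P(\1_FM_{y_n})\to P(\1_FM)$. By \eqref{e:Gamma2}, $(M-P(\1_FM))(x)$ is therefore a limit of numbers comparable to
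\begin{equation}\label{e:defect}
\frac1{g(x_0,y_n)}\Big(k(x,y_n)+\int_{D\setminus F}k(x,z)g(z,y_n)\,m(dz)\Big).
\end{equation}
Letting $F\uparrow D$, we see that $M-PM$ is non-negative and moderate. With Lemma \ref{l:transfer}(a) this gives the first claim. If $\xi\in D$, the first term in \eqref{e:defect} is bounded below, so $M$ is not harmonic.

If $\xi\in\partial D$, then $M$ is bounded outside each neighborhood of $\xi$ by \eqref{e:dom} and \eqref{e:gS}. Let $\xi=\infty$, and apply Proposition \ref{p:carleson} to $G(\cdot,y_n)$ in a fixed large ball centered on $\partial D$. The weight there is comparable to $j(x_0,\cdot)$, with constants depending on the ball. So the integral there is comparable to $\Gamma(x_0,y_n)$. Hence $M$ is bounded on bounded sets. This proves the second claim.

Let $\xi\in\partial D$. Until the end of the proof, constants may depend on $\xi$. For $x=x_0$ and large $n$, the expression \eqref{e:defect} is comparable to
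$$N[\1_{D\setminus F}\,k(x_0,\cdot)](y_n)/S(y_n,1).$$
We have $k(x_0,z)\lesssim\vp_1(z)\wedge\rho(x_0,z)^{-d}$. Given $r<1$, it follows that $\1_{D\setminus F}\,k(x_0,\cdot)\lesssim\vp_1\wedge r^\gamma$ for large $F$. Lemma \ref{l:wiener}(a) now gives $1-PM(x_0)\lesssim1/I_{\sqrt r}(\xi)$. So $M$ is harmonic if $I(\xi)=\infty$.

Conversely, given $F$, choose $r<1$ with $D_r\subset D\setminus F$. The numerator is then at least $g_r(y_n,x_0)$, which is comparable to $N_r\vp_1(y_n)$ by Proposition \ref{p:layer}. Lemma \ref{l:wiener}(a) gives $1-PM(x_0)\gtrsim e^{-cI(\xi)}$. So $M$ is not harmonic if $I(\xi)<\infty$.
\end{proof}

Let $h\ge0$ be harmonic in $D$. Define a measure ${\bf P}^h$, of mass $h(x_0)$, on sequences $(Z_n)$ in $D$ with $Z_0=x_0$ by
$${\bf P}^h(Z_1\in dz_1,\dots,Z_n\in dz_n):=P(x_0,dz_1)\cdots P(z_{n-1},dz_n)\,h(z_n).$$
This is Doob's $h$-transform of $P$. It depends linearly on $h$.

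\begin{lemma}\label{l:rep}
\begin{itemize}
\item[(a)] If $h\in\sH_\xi$, then $Z_n\to\xi$ almost everywhere with respect to ${\bf P}^h$.
\item[(b)] Every $h\ge0$ harmonic in $D$ can be written as $h=\int_\sM M\,\nu(d\xi,dM)$, where $\nu$ is a finite measure carried by the pairs in which $M$ is harmonic. If $h\in\sH_\xi$, then $\nu$ is carried by the pairs with first coordinate $\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $E$ be the complement in $D$ of a neighborhood of $\xi$. Then ${\bf P}^h(Z_n\in E)=P^n(h\1_E)(x_0)\le\theta^n\sup_Eh$, which is summable in $n$.

(b) The function $h$ is excessive and $Y$ is transient. So $h$ is the increasing limit of potentials $\sG f_n$; see \cite[Section II.2]{BG}. Applying $P$, we get
$$h=\lim_n\int_DM_y\,\Gamma(x_0,y)f_n(y)\,m(dy).$$
The measures $\Gamma(x_0,y)f_n(y)\,m(dy)$ have mass at most $h(x_0)$. Their images on the compact space $\sM$ have a weak limit point $\nu$, and $h=\int M\,d\nu$. Since
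$$\int(1-PM(x_0))\,d\nu=h(x_0)-Ph(x_0)=0,$$
Lemma \ref{l:fibre} shows that $\nu$-almost every $M$ is harmonic. Now ${\bf P}^h=\int{\bf P}^Md\nu$. By (a) and Lemma \ref{l:fibre}, the first marginal of $\nu$ is the distribution of $\lim Z_n$ under ${\bf P}^h$. The last claim follows from (a).
\end{proof}

The point at infinity needs a separate argument.

\begin{lemma}\label{l:infty}
Let $D$ be unbounded. Then $\sH_\infty\ne\{0\}$ if and only if $I(\infty)=\infty$. Any two non-zero $h,h'\in\sH_\infty$ satisfy $h/h(x_0)\asymp h'/h'(x_0)$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $h\in\sH_\infty$ and $u:=TVh$. Then $Ku=u$, and $u\asymp Tu=h$. We claim that
\begin{equation}\label{e:PL}
u(x)=\int_{\{\delta\ge r\}}g_r(x,z)u(z)\,m(dz),\qquad x\in D_r .
\end{equation}
The difference of the two sides is $u_0:=\lim_nK_r^nu$, and $K_ru_0=u_0$. Fix $x\in D_r$ and $R\ge r$. In $u_0(x)=K_r^nu_0(x)$, split each path at the first $i$ for which the $i$th step has length at least $R/i^2$. Before that step the path stays in $B(x,2R)$. The paths with no such step contribute at most $c\theta^n\sup_{D\cap B(x,2R)}u$, which tends to zero. If $z\in B(x,2R)$ and $|z'-z|\ge R/i^2$, then $|z'-z|\ge(R+|z'-x|)/(4i^2)$. By \eqref{e:mono},
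$$u_0(x)\lesssim\sum_{i\ge1}\theta^ii^c\,r^\alpha\int_{D_r}\frac{\sA(r,\delta(z'),R+|z'-x|)}{(R+|z'-x|)^{d+\alpha}}\,u(z')\,dz'.$$
The integrand tends to zero as $R\to\infty$. It is dominated by $c(x,r)j(x,z')u(z')$, which is integrable because $Ku(x)<\infty$. So $u_0(x)=0$, and \eqref{e:PL} holds.

Let $h\ne0$. By \eqref{e:PL} and Proposition \ref{p:compare}(b), $h(x)/h(x_0)\asymp S(x,r)/S(x_0,r)$ for each $x$ and all large $r$. This proves the last claim of the lemma.

\emph{Step 2.} Proposition \ref{p:layer}, Lemma \ref{l:wiener}(b) and \eqref{e:up} give
\begin{equation}\label{e:inf2}
I_{\sqrt r}(\infty)\,k(x_0,z)\lesssim g_r(x_0,z)\lesssim e^{cI_r(\infty)}k(x_0,z),\qquad\delta(z)\ge r>1 .
\end{equation}
If $I(\infty)<\infty$, then \eqref{e:PL} bounds $u(x_0)$ by a fixed multiple of $K(\1_{\{\delta\ge r\}}u)(x_0)$. This tends to zero as $r\to\infty$. Hence $\sH_\infty=\{0\}$.

\emph{Step 3.} Let $I(\infty)=\infty$, and put $u_t:=N\vp_t/N\vp_t(x_0)$ for $t>1$. By \eqref{e:first} and \eqref{e:inf2},
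\begin{equation}\label{e:ui1}
K(\1_{\{\delta\ge r\}}u_t)(x_0)\lesssim1/I_{\sqrt r}(\infty),\qquad r>1 .
\end{equation}
Next, $K(\delta^{\alpha/2})\le c_2\delta^{\alpha/2}$. For $0<\eta<\alpha/2$, H\"older's inequality gives
$$K^n(\delta^\eta)\lesssim\big(c_2^{2\eta/\alpha}\theta^{1-2\eta/\alpha}\big)^n\delta^\eta.$$
Fix $\eta$ so small that the right side is summable in $n$. Then $N\vp_t\lesssim(\delta/t)^\eta$ for all $t$. We claim that
\begin{equation}\label{e:ui2}
u_t(z)\lesssim\delta(z)^\eta R^{\gamma-\eta},\qquad\text{where }R:=2+|z-x_0| .
\end{equation}
For $t<R$ this follows from $N\vp_t(x_0)\ge t^{-\gamma}$. Let $t\ge R$. Both $z$ and $x_0$ lie in $D_R$. By \eqref{e:phi}, for all $t'\ge R$,
$$N_R\vp_{t'}(z)\le R^\gamma\vp_{t'}(x_0)\,N\vp_R(z)\lesssim\delta(z)^\eta R^{\gamma-\eta}N_R\vp_{t'}(x_0).$$
By Proposition \ref{p:layer}, the same inequality holds between $g_R(z,\cdot)$ and $g_R(x_0,\cdot)$ on $\{\delta\ge R\}$. Now \eqref{e:first} gives \eqref{e:ui2}.

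We have $K(x_0,dz)\lesssim L(R)R^{-d-\gamma}dz$. So \eqref{e:ui2} provides a $K(x_0,\cdot)$-integrable majorant for the $u_t$ on each $D_r$. Together with \eqref{e:ui1}, this shows that the $u_t$ are uniformly integrable with respect to $K(x_0,\cdot)$, and hence with respect to each $P(x,\cdot)$.

The functions $h_t:=S(\cdot,t)/S(x_0,t)\in\sC$ are comparable to $u_t$. By \eqref{e:series}, $h_t=Ph_t+U\vp_t/S(x_0,t)$. The last term tends to zero pointwise as $t\to\infty$, by Lemma \ref{l:wiener}(b) with $r=t$. So any limit point $h$ of $h_t$ satisfies $Ph=h$ and $h(x_0)=1$. By \eqref{e:ui2}, $h\in\sH_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:martin}]
Let $\xi\in\partial D$. If $I(\xi)<\infty$, then no function lying over $\xi$ is harmonic, by Lemma \ref{l:fibre}. So $\sH_\xi=\{0\}$ by Lemma \ref{l:rep}(b).

Let $I(\xi)=\infty$. By compactness some function lies over $\xi$, and by Lemma \ref{l:fibre} all such functions belong to $\sH_\xi$. Given $x\in D$, take $r<\delta(x)\wedge1$. By \eqref{e:firstg} and Proposition \ref{p:compare}(a),
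$$\frac{g(y,x)}{g(y,x_0)}\asymp\frac{g(y',x)}{g(y',x_0)}$$
for all $y,y'$ close enough to $\xi$, with constants independent of $x$. So all functions lying over $\xi$ are uniformly comparable. By Lemma \ref{l:rep}(b), any two non-zero elements of $\sH_\xi$ are comparable. Lemma \ref{l:infty} gives the corresponding facts about $\sH_\infty$.

Now let $\xi\in\partial_*D$, let $h,h'\in\sH_\xi$ be non-zero, and put $a:=\inf_Dh/h'$. Then $h-ah'\in\sH_\xi$. If this function were non-zero, it would dominate a positive multiple of $h'$, contrary to the definition of $a$. So $\sH_\xi$ consists of the multiples of one function $M(\cdot,\xi)$. Every non-negative harmonic minorant of $M(\cdot,\xi)$ belongs to $\sH_\xi$, so $M(\cdot,\xi)$ is minimal. This proves (a). If $\xi\in\partial D\cap\partial_*D$, then exactly one function lies over $\xi$, and (b) follows by compactness.

The set $\partial_*D$ is Borel, and by (b) the function $M(x,\cdot)$ is continuous on $\partial D\cap\partial_*D$. By Lemma \ref{l:fibre} and (a), every pair in $\sM$ with a harmonic second coordinate has the form $(\xi,M(\cdot,\xi))$ with $\xi\in\partial_*D$. So Lemma \ref{l:rep}(b) gives the representation in (c). By Lemma \ref{l:rep}(a), any representing measure is the distribution of $\lim Z_n$ under ${\bf P}^h$, so it is unique. Conversely, the functions $M(\cdot,\xi)$ are uniformly moderate. Hence every finite measure on $\partial_*D$ defines a finite function $h$ with $Ph=h$, which is harmonic by Lemma \ref{l:transfer}(a).
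\end{proof}

\section{Boundary limits}\label{s:limits}

\begin{proof}[Proof of Theorem \ref{t:bhp}(b)]
In this proof constants may depend on $\xi$ and $R$. Let $f$ be $f_1$ or $f_2$. It suffices to show that $f(y)/G(x_0,y)$ has a finite limit as $y\to\xi$. The limit is then positive by part (a) and \eqref{e:gS}.

Suppose first that $f\le1$ on $D$, and let $\psi:=f-Pf$. Since $P^nf\to0$, \eqref{e:series} gives
\begin{equation}\label{e:frep}
f=\sum_{n\ge0}P^n\psi=\psi+\sG(V\psi).
\end{equation}
Let $\tau:=\tau_{D\cap B(\xi,R/2)}$. For $x\in D\cap B(\xi,R/4)$ we have $f(x)=\E_xf(Y_{\tau\wedge\sigma})$. So, by Lemma \ref{l:short},
$$|\psi(x)|\le\P_x(\tau<\sigma\wedge\zeta)\lesssim\delta(x)^{2n_0}.$$
Since $G(x_0,y)\gtrsim\delta(y)^\gamma$ near $\xi$, we get $\psi(y)/G(x_0,y)\to0$.

The function $V\psi$ is bounded on $D$. Moreover $|V\psi(z)|\lesssim\vp_1(z)$ for $z\in D\cap B(\xi,R/8)$. Indeed, \eqref{e:tail} handles the integral over the complement of $B(\xi,R/4)$. For $x$ inside this ball we use
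$$\delta(z)^\alpha j(z,x)\delta(x)^{2n_0}\lesssim\vp_1(z)\rho(z,x)^{2n_0-\gamma-d}.$$

Given $r<1$, choose $\eps<R/8$ so that $\vp_1\le r^\gamma$ on $D\cap B(\xi,\eps)$. The function $\vp_1\wedge r^\gamma$ is moderate. By \eqref{e:series}, Lemma \ref{l:wiener}(a) and \eqref{e:gS},
$$\int_{D\cap B(\xi,\eps)}G(y,z)|V\psi(z)|\,m(dz)\lesssim N(\vp_1\wedge r^\gamma)(y)\lesssim\frac{G(x_0,y)}{I_{\sqrt r}(\xi)}$$
for $y$ near $\xi$. On $D\setminus B(\xi,\eps)$ the ratio $G(\cdot,y)/G(x_0,y)$ converges pointwise by Theorem \ref{t:martin}(b), and it has an $m$-integrable majorant by \eqref{e:dom}. Since $I_{\sqrt r}(\xi)\to\infty$ as $r\to0$, \eqref{e:frep} shows that $f(y)/G(x_0,y)$ has a finite limit.

For general $f$, let $\wh f_n:=\E_\cdot[(f\wedge n)(Y_\tau)]$ on $D\cap B(\xi,R/2)$, and $\wh f_n:=f\wedge n$ elsewhere. Then $\wh f_n\uparrow f$, and each $\wh f_n$ is bounded on $D$ and harmonic in $D\cap B(\xi,R/2)$. The weight $w_+$ for the radius $R/2$ is at most a constant times the one for $R$. So part (a) gives
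$$\limsup_{y\to\xi}\frac{f(y)-\wh f_n(y)}{G(x_0,y)}\lesssim\int_D(f-\wh f_n)w_+\,dz .$$
The right side tends to zero by dominated convergence, and the claim follows from the bounded case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fatou}]
\emph{Step 1.} Write ${\bf P}^\xi$ for ${\bf P}^{M(\cdot,\xi)}$. On the $\sigma$-field generated by $Z_0,\dots,Z_n$, the density of ${\bf P}^f$ with respect to ${\bf P}^h$ is $(f/h)(Z_n)$. This martingale converges ${\bf P}^h$-almost everywhere to the density of the absolutely continuous part of ${\bf P}^f$. We have ${\bf P}^f=\int{\bf P}^\xi\mu_f(d\xi)$ and ${\bf P}^h=\int{\bf P}^\xi\mu_h(d\xi)$, and $Z_n\to\xi$ under ${\bf P}^\xi$. So that density is $(d\mu_f/d\mu_h)(\lim Z_n)$. Hence, for $\mu_h$-almost every $\xi$,
\begin{equation}\label{e:fine}
(f/h)(Z_n)\to a:=(d\mu_f/d\mu_h)(\xi)<\infty\qquad{\bf P}^\xi\text{-almost surely}.
\end{equation}
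Fix such a point $\xi\in\partial D\cap\partial_*D$.

\emph{Step 2.} Let $r:=\delta(x)<1/2$ and $|x-\xi|\le\lambda r$. In this step constants depend on $\lambda$. Let $y\in D\cap B(\xi,r)$. Proposition \ref{p:layer}, \eqref{e:phi} and \eqref{e:up} give $g_r(y,z)\lesssim S(y,r)k(x,z)$ for $\delta(z)\ge r$. So $g(y,x_0)\lesssim S(y,r)g(x,x_0)$ by \eqref{e:firstg}. Also $g(y,x)\ge g_r(y,x)\gtrsim S(y,r)r^{\alpha-d}$. Letting $y\to\xi$, we obtain
$$g(x_0,x)M(x,\xi)\gtrsim r^{\alpha-d}.$$
Let $E:=B(x,\eps r)$ with $\eps\le1/2$. By Lemma \ref{l:K}(c), the expected number of visits to $E$ under ${\bf P}^\xi$ is
$$\sum_{n\ge1}P^n(\1_EM(\cdot,\xi))(x_0)\asymp g(x_0,x)M(x,\xi)\,m(E)\gtrsim\eps^d .$$
Starting from a point of $E$, the expected number of visits is at most $c\sum_n\theta^n$, because $M(\cdot,\xi)$ is moderate. By the strong Markov property,
\begin{equation}\label{e:hit}
{\bf P}^\xi(Z_n\in E\text{ for some }n)\gtrsim\eps^d .
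\end{equation}

\emph{Step 3.} Let $u$ be $f$ or $h$, and let $O:=B(x,\sqrt\eps\,\delta(x))$ with $\eps$ small. On $O$ write $u=u_1+u_2$, where $u_1$ and $u_2$ are the harmonic extensions to $O$ of $u\1_{B(x,\delta(x)/2)}$ and $u\1_{D\setminus B(x,\delta(x)/2)}$. Then $\|u_1\|_\infty\lesssim u(x)$. By the L\'evy system formula and \eqref{e:exit}, $u_2\lesssim\eps^{\alpha/2}Pu(x)=\eps^{\alpha/2}u(x)$ on $O$. Lemma \ref{l:harnack}(b) now gives
\begin{equation}\label{e:equi}
|u(z)-u(x)|\lesssim\eps^cu(x),\qquad|z-x|<\eps\delta(x).
\end{equation}

Suppose that $(x_n)$ is as in the theorem, and that $(f/h)(x_n)$ has a limit in $[0,\infty]$ different from $a$. By \eqref{e:equi} there is $\eps>0$ such that $f/h$ is bounded away from $a$ on the balls $B(x_n,\eps\delta(x_n))$ for all large $n$. By \eqref{e:hit}, with positive ${\bf P}^\xi$-probability the chain visits infinitely many of these balls. Each point of $D$ lies in only finitely many of them, so these visits occur at arbitrarily large times. This contradicts \eqref{e:fine}. Hence every subsequential limit of $(f/h)(x_n)$ equals $a$.
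\end{proof}

\end{document}
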